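\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Oa}{\mathcal{O}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\title{On the Dimension-Free Stability of Block Particle Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

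\begin{document}
\maketitle

\begin{abstract}
Stability estimates for Feynman--Kac semigroups, and the particle error bounds derived from them, deteriorate exponentially with the number of coordinates of the state. For lattice models the block particle filter of Rebeschini and van Handel avoids this, but the existing proofs require weak interactions. We remove that requirement. Consider any homogeneous finite range dynamics on $\ZZ^d$, $d\geq1$, whose local transition densities are bounded above and below, and whose sites are observed in Gaussian noise. We prove that the block particle filter approximates the optimal filter uniformly in the volume, the time horizon and the initial conditions. The error is averaged over one block and one time window, and it converges in measure with respect to the noise level. For a stationary signal at most countably many noise levels are exceptional. The signal need not be ergodic, and no decay of correlations is assumed. A small change in the output of the algorithm gives polynomial rates for inhomogeneous models, and extends the method to unbounded coefficients under moment conditions. We also obtain dimension-free forgetting of the initial condition, and dimension-free free energy estimates for local positive semigroups.

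\medskip\noindent
\emph{MSC:} Primary 65C35, 60G35, 47D08; secondary 60K35, 62M20, 94A17.

\noindent
\emph{Keywords:} Positive semigroups, particle filters, curse of dimensionality, filter stability, relative entropy.
\end{abstract}

\section{Introduction}

Many positive semigroups of practical interest act on functions of a very large number of coordinates, each of which interacts only with its neighbours in a lattice. This article is concerned with Monte Carlo approximations of such a semigroup $Q_{s,t}$, and of its normalisation $\Phi_{s,t}$, whose error depends neither on the time horizon nor on the number of coordinates. The question takes several forms.
\begin{enumerate}
\item In data assimilation, $\Phi_{s,t}$ propagates the conditional law of a random field given noisy measurements. One wants the local marginals of this law.
\item In spatio-temporal statistics, the total mass of $Q_{0,t}$ is the likelihood of the data. One wants its logarithm per site and per unit of time.
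\item In statistical physics and rare event analysis, the same quantity is a free energy. For time homogeneous models it determines the leading eigenvalue.
\end{enumerate}

\subsection{Description of the models}\label{sec-models}

Let $E$ be a Polish space with a probability measure $\psi$. The cubes $bw+\{0,\dots,b-1\}^d$, $w\in\ZZ^d$, are called \emph{blocks}, and $\Lambda\subset\ZZ^d$ is a finite or infinite union of blocks. Distances are taken in the sup norm. The \emph{signal} is a Markov chain $X_n=(X_n^v)_{v\in\Lambda}$ on $E^\Lambda$, with an arbitrary initial law $\mu$ and transitions
$$
P_n(x,dz)=\prod_{v\in\Lambda}p_n^v(x,z^v)\,\psi(dz^v).
$$
The probability density $p_n^v(x,\cdot)$ depends on $x$ only through the sites within a fixed distance $r\geq1$ of $v$. We use the following condition.

\medskip
{\em $(\Aa)$ There is some $a<\infty$ such that $e^{-a}\leq p_n^v\leq e^{a}$ for all $n$ and $v$.}
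\medskip

The parameter $a$ measures the strength of the interaction, and \emph{it may be arbitrarily large}. Given positive potential functions $g_n^v$ on $E$ with bounded logarithms, we write $g_n^K(x)=\prod_{v\in K}g_n^v(x^v)$. For finite $\Lambda$ we set
$$
Q_{n-1,n}(x,dz)=P_n(x,dz)\,g_n^\Lambda(z),\qquad Q_{s,t}=Q_{s,s+1}\cdots Q_{t-1,t},\qquad
\Phi_{s,t}(\mu)=\frac{\mu Q_{s,t}}{\mu Q_{s,t}(1)} .
$$

In the \emph{filtering model} one observes, for $n\geq1$ and $v\in\Lambda$,
\begin{equation}\label{obs}
Y_n^v=\gamma\,h_n^v(X_n^v)+\sqrt{\gamma}\,\zeta_n^v .
\end{equation}
The functions $h_n^v:E\to\RR^k$ are measurable with $|h_n^v|\leq H$. The $\zeta_n^v$ are independent standard Gaussian vectors, independent of the signal. Thus $Y_n^v/\gamma$ is a measurement of $h_n^v(X_n^v)$ with noise variance $1/\gamma$. The potentials are
$$
g_n^v(x)=\exp\left(Y_n^v\cdot h_n^v(x)-\gamma|h_n^v(x)|^2/2\right).
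$$
The optimal filter $\pi_n=\Law(X_n\mid Y_1,\dots,Y_n)$ equals $\Phi_{0,n}(\mu)$ when $\Lambda$ is finite.

The \emph{block particle filter} of \cite{RvH} starts from any law $\pi_0^N$ on $E^\Lambda$. At time $n$ it draws $N$ independent particles $\xi_n^1,\dots,\xi_n^N$ from $\pi_{n-1}^NP_n$, and then weights each block separately. For a block $K$, let $\eta_n^K$ be the marginal of $\pi_{n-1}^NP_n$ on $E^K$, and let $\eta_n^{K,N}$ be the empirical measure of the restrictions of the particles to $K$. With the Boltzmann--Gibbs transformation $\Psi_g(\eta)(dx)=g(x)\eta(dx)/\eta(g)$, the algorithm sets
\begin{equation}\label{bpf}
\pi_n^N=\bigotimes_K\Psi_{g_n^K}\big(\eta_n^{K,N}\big)\qquad\mbox{and}\qquad z_n^K=\eta_n^{K,N}(g_n^K).
\end{equation}
One step costs $O(N|\Lambda|)$ operations.

\subsection{Literature review}

Time-uniform estimates for particle filters were derived from the stability of $\Phi_{s,t}$ by Del Moral and Guionnet \cite{DG}. Non-compact spaces are treated by Whiteley \cite{Wh} and, for time averages, by van Handel \cite{vH}. Del Moral, Horton and Jasra \cite{DHJ} give a general $V$-norm contraction theory for time varying positive semigroups, and single out particle methods as a main motivation. A recent perturbation theory, with applications to particle filters, is due to Del Moral and Gerber \cite{DGe}. These results concern a fixed state space. In a lattice model the minorisation constants behind the quantitative ones are exponentially small in $|\Lambda|$. The standard particle filter does in fact collapse in high dimension \cite{SBBA}. For algorithms that work under special dependence structures, see \cite{BCJKZ}.

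Rebeschini and van Handel \cite{RvH} introduced (\ref{bpf}) and proved the first error bound that is uniform in time and in $|\Lambda|$. They assume $(\Aa)$ with $a$ below a small threshold, so that the Dobrushin comparison theorem yields both filter stability and decay of correlations. Ning and Ionides \cite{NI} extend the analysis to time inhomogeneous models and parameter learning, under an explicit condition of the same kind. For smoothing, see \cite{FS}. We know of no dimension-free bound for (\ref{bpf}) outside such weak interaction regimes. There are real obstacles. For large $a$ the signal can have several invariant laws \cite{Toom}, and in infinite volume the filter of an ergodic signal can be unstable \cite{RvH2}.

Our method uses relative entropy, and several of its ingredients have a history. Boyen and Koller \cite{BK} analyse factorised filters by entropy contraction, at a rate supplied by the mixing of the signal. Clark, Ocone and Coumarbatch \cite{COC} bound the cumulative error of a wrongly initialised filter on the observation function by a relative entropy. Verd\'u \cite{Ve} expresses relative entropy as an integral of mismatched estimation errors over the noise level. In \cite{RvH2}, an entropy chain rule along a lexicographic order gives qualitative stability results for translation invariant models, for a modified filter in discrete time and for the filter in continuous time. El Alaoui and Montanari \cite{EM} use the smallness of boundaries to show that local estimators are nearly optimal in static problems with side information on amenable graphs. Lemma~\ref{lem-est} and Theorem~\ref{th-bdry} below build on these ideas. The new steps are an entropy bound for the particle system itself (Proposition~\ref{prop-def}) and a comparison theorem that turns this bound into control of its marginals (Theorem~\ref{th-comp}).

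\subsection{Statement of some main results}\label{sec-main}

Condition $(\Aa)$ is assumed throughout this section.

\subsubsection{Free energy estimates}

The first result holds for arbitrary deterministic potentials.

\begin{theo}\label{th-free}
Let $\Lambda$ be finite and let $\osc(\log g_n^v)\leq\omega$ for all $n,v$. Then, for all $T,N\geq1$,
$$
\frac1{T|\Lambda|}\,\EE\Big|\sum_{n=1}^T\sum_K\log z_n^K-\log\mu Q_{0,T}(1)\Big|
\leq\frac{2a+2}{T}+\frac{4adr}{b}+\frac{e^{(2a+\omega)b^d}}{N}.
$$
\end{theo}

An accurate free energy does not in general give accurate marginals. The next two theorems show that it does in the filtering model.

\subsubsection{Mean square estimates}

Fix a cube $J=\{0,\dots,j-1\}^d$, and let $b\geq2(j\vee r)$. Given one block $K$ and one time window $I=\{s,\dots,s+T-1\}$ with $s\geq1$, we write $\av{\,\cdot\,}$ for the average over the pairs $(n,v)$ with $n\in I$ and $v+J\subset K$. Let $\varphi$ be a polynomial of degree $q\geq1$ on $(\RR^k)^J$, and set
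\begin{equation}\label{poly}
f_{n,v}(x)=\varphi\big((h_n^w(x^w))_{w\in v+J}\big),\qquad
\Ea(\gamma)=\av{\EE\big(f_{n,v}(X_n)-\pi_n(f_{n,v})\big)^2}.
\end{equation}
Thus $\Ea(\gamma)$ is the risk of the optimal filter. It is nonincreasing in $\gamma$.

Let $0<\varepsilon<\gamma\wedge1$. We leave the recursion (\ref{bpf}) unchanged, but add a little noise to part of the last observation before reading off the estimate. With fresh standard Gaussian vectors $\Xi_n^w$, put
\begin{equation}\label{jitter}
\widetilde Y_n^w=(1-\varepsilon/\gamma)\,Y_n^w-\sqrt{\varepsilon(1-\varepsilon/\gamma)}\;\Xi_n^w .
\end{equation}
This is an observation of the form (\ref{obs}) at level $\gamma-\varepsilon$. Let $\widetilde g_n^w$ be its potential. Let $S_v$ be the union of the cubes $w+J\subset K$ such that $w-v\in j\ZZ^d$ and $w$ strictly precedes $v$ in the lexicographic order. We define
\begin{equation}\label{readout}
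\widetilde f_{n,v}=\Psi_{g}\big(\eta_n^{K,N}\big)(f_{n,v})\qquad\mbox{with}\qquad g=g_n^{S_v}\,\widetilde g_n^{\,K\setminus S_v}.
\end{equation}

\begin{theo}\label{th-ms}
For each $\gamma_1<\infty$ there is a constant $c$, depending only on $(d,r,a,k,H,\varphi,\gamma_1)$, such that for all $\gamma\leq\gamma_1$
\begin{equation}\label{ms1}
\av{\EE\big(f_{n,v}(X_n)-\widetilde f_{n,v}\big)^2}\leq\Ea(\gamma-\varepsilon)+c\,\varepsilon^{-q}\Delta,
\qquad\Delta:=\frac1b+\frac1T+\frac{e^{cb^d}}N .
\end{equation}
If $\varepsilon=\Delta^{1/(q+1)}<\gamma_1\wedge1$, then, for a constant $c'$ of the same kind,
\begin{equation}\label{ms2}
\int_\varepsilon^{\gamma_1}\av{\EE\big(\widetilde f_{n,v}-\pi_n(f_{n,v})\big)^2}\,d\gamma\leq c'\,\Delta^{1/(q+1)} .
\end{equation}
\end{theo}

By (\ref{ms1}), at every noise level the block algorithm does essentially as well as the optimal filter would do with slightly noisier data. The bounds do not depend on $\Lambda$, $K$, $s$, $\mu$ or $\pi_0^N$, and the coefficients may vary arbitrarily in space and time.

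\subsubsection{Homogeneous models}

The model is \emph{homogeneous} if $h_n^v=h$, if $p_n^v$ does not depend on $n$, and if $p_n^v$ is the translate of one fixed density $p$ whenever the $r$-neighbourhood of $v$ lies in $\Lambda$. For a bounded measurable function $f$ on $E^J$, put $f_v(x)=f(x^{v+J})$ and
$$
\Err_f(\gamma)=\av{\EE\big|\pi_n^N(f_v)-\pi_n(f_v)\big|}.
$$
This is the error of the unmodified algorithm. We write $o(1)$ for a quantity that tends to zero when
\begin{equation}\label{regime}
b\to\infty,\qquad T\to\infty,\qquad b^{-d}\log N\to\infty,
\end{equation}
uniformly in $\Lambda$, $K$, $s$, $\mu$, $\pi_0^N$ and the densities used at the boundary of $\Lambda$. The following is the main result of the article.

\begin{theo}\label{th-main}
Consider a homogeneous model, with any $d\geq1$ and any $a<\infty$, in which $h$ is injective.
\begin{enumerate}
\item[(i)] For every $J$, every bounded measurable $f$ on $E^J$ and every $\gamma_1<\infty$,
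$$
\int_0^{\gamma_1}\Err_f(\gamma)\,d\gamma=o(1).
$$
\item[(ii)] Let $\Lambda=\ZZ^d$, and fix a law of the signal that is invariant under space and time shifts. There is a countable set of values of $\gamma$ outside which $\Err_f(\gamma)\to0$ in the regime (\ref{regime}), for every such $f$, uniformly in $K$, $s$ and $\pi_0^N$.
\end{enumerate}
\end{theo}

A prescribed accuracy is therefore reached with a block size and a number of particles that do not depend on the size of the system, so the cost is linear in $|\Lambda|$. The theorem covers, for example, every finite range probabilistic cellular automaton with finitely many states and positive transition probabilities, ergodic or not. Partial observations and unbounded coefficients are treated in section~\ref{sec-ill}. The limitations of these results are listed in section~\ref{sec-compare}.

\subsection{Organisation of the article}

Section~\ref{sec-prelim} contains two lemmas, on sampling and on mismatched estimation. Section~\ref{sec-classes} introduces the semigroup of an isolated block and the class of detectable models. The stability and comparison theorems are stated in section~\ref{sec-stab} and illustrated in section~\ref{sec-ill}. Their proofs, and those of the theorems above, are in section~\ref{sec-proofs}. A routine finite horizon estimate is proved in the appendix.

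\section{Preliminary results}\label{sec-prelim}

\subsection{Some basic notation}

We write $\osc(F)=\sup F-\inf F$, and $\Ent(\nu\mid\nu')$ for relative entropy. We use its chain rule, its convexity, the data processing inequality, and the bound $\nu(F)\leq\Ent(\nu\mid\nu')+\log\nu'(e^F)$. Since $\int(\sqrt{d\nu}-\sqrt{d\nu'})^2\leq\Ent(\nu\mid\nu')$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{hell}
|\nu(u)-\nu'(u)|^2\leq2\big(\nu(u^2)+\nu'(u^2)\big)\Ent(\nu\mid\nu').
\end{equation}
Densities of observations are taken with respect to the centred Gaussian law of variance $\gamma$. Thus $g_n^K(x)$ is the density of $Y_n^K$ given $X_n^K=x$.

For a cube $K$ of side $b$, let $\partial K$ be the set of its sites within distance $r$ of $\ZZ^d\setminus K$. Then $|\partial K|\leq2dr\,b^{d-1}$. We put $\omega_n^K=\osc(\log g_n^K)$. In the filtering model, for any finite set $\mathcal S$ of pairs $(n,K)$ with $K$ a block,
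\begin{equation}\label{omega}
\omega_n^K\leq\sum_{v\in K}\big(2H|Y_n^v|+\gamma H^2/2\big),\qquad\mbox{and hence}\qquad
\EE\exp\Big(\sum_{(n,K)\in\mathcal S}\omega_n^K\Big)\leq e^{c|\mathcal S|b^d}.
\end{equation}
Constants $c$ may change from line to line. They never depend on $\Lambda,K,s,b,T,N,\varepsilon$ or the initial laws.

\subsection{A sampling estimate}

\begin{lem}\label{lem-samp}
Let $\eta^N$ be the empirical measure of $N$ independent samples from $\eta$, and let $\beta>0$ satisfy $\osc(\log\beta)\leq\Omega$. Then
$$
-\log(1+e^\Omega/N)\leq\EE\log\big(\eta^N(\beta)/\eta(\beta)\big)\leq0 .
$$
\end{lem}
\begin{proof}
The upper bound is Jensen's inequality. Let $\beta_0,\dots,\beta_N$ be the values of $\beta$ at $N+1$ independent samples, and let $\Sigma=\beta_1+\dots+\beta_N$. By exchangeability,
$$
\EE\frac{\eta(\beta)}{\eta^N(\beta)}=N\,\EE\Big[\frac{\beta_0}{\beta_0+\Sigma}\Big(1+\frac{\beta_0}\Sigma\Big)\Big]\leq\frac N{N+1}\Big(1+\frac{e^\Omega}N\Big).
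$$
Jensen's inequality now gives the lower bound.
\end{proof}

\subsection{Relative entropy and estimation errors}\label{sec-est}

Let $K$ be a cube, $\Ga$ a $\sigma$-field and $\Theta$ a random element of $(\RR^k)^K$. Let $Y=\gamma\Theta+\sqrt\gamma\,\zeta$, where $\zeta$ is standard Gaussian and independent of $(\Ga,\Theta)$. Let $\nu$ be a $\Ga$-measurable probability measure on $\{\theta:\max_v|\theta^v|\leq H\}$, which plays the role of a wrong prior. Write $\nu^Y$ for the law that $Y$ would have if $\Theta$ had law $\nu$, and put
$$
D=\EE\,\Ent\big(\Law(Y\mid\Ga)\mid\nu^Y\big).
$$
Define $\widetilde Y$ as in (\ref{jitter}), and let $\Da_v=\sigma(\widetilde Y,Y^{S_v})$. Set
$$
\alpha_v=\EE\big[\varphi(\Theta^{v+J})\mid\Ga\vee\Da_v\big],
$$
and let $\widehat\alpha_v$ be the posterior mean of $\varphi(\Theta^{v+J})$ given $\Da_v$ computed from the prior $\nu$.

\begin{lem}\label{lem-est}
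Let $\kappa=1+H^{2q}+\max_v\EE|\Theta^v|^{2q}$. There is a constant $c$, depending only on $\varphi$ and $J$, such that
\begin{equation}\label{est1}
\Big(\sum_v\EE|\alpha_v-\widehat\alpha_v|\Big)^2\leq c\,\kappa\,\varepsilon^{-q}\,|K|\,D .
\end{equation}
If moreover $\max_v|\Theta^v|\leq H$, then
\begin{equation}\label{est2}
\sum_v\EE(\alpha_v-\widehat\alpha_v)^2\leq c\,\kappa\,\varepsilon^{-q}\,D .
\end{equation}
The sums run over the $v$ with $v+J\subset K$.
\end{lem}
\begin{proof}
Put $U=Y-\widetilde Y$. A covariance computation shows that
$$
\widetilde Y=(\gamma-\varepsilon)\Theta+\sqrt{\gamma-\varepsilon}\,\zeta',\qquad U=\varepsilon\Theta+\sqrt\varepsilon\,\zeta'',
$$
where $\zeta',\zeta''$ are independent standard Gaussians, independent of $(\Ga,\Theta)$. Also $\Da_v=\sigma(\widetilde Y,U^{S_v})$.

Let $D_v$ be the relative entropy of $\Law(U^{v+J}\mid\Ga\vee\Da_v)$ with respect to the conditional law of $U^{v+J}$ given $\Da_v$ under the prior $\nu$. The pair $(\widetilde Y,U)$ is obtained from $Y$ by a Markov kernel that does not depend on the prior. Fix a class of sites modulo $j\ZZ^d$. Reveal first $\widetilde Y$, and then the variables $U^{v+J}$ of that class in lexicographic order. The chain rule shows that the sum of the $\EE D_v$ over the class is at most $D$. Hence $\sum_v\EE D_v\leq j^dD$.

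Let $u(y)=\EE\,\varphi(y/\varepsilon+i\Xi/\sqrt\varepsilon)$, with $\Xi$ standard Gaussian. This real polynomial inverts the Gaussian convolution, and since $\varepsilon<1$,
$$
\EE[u(U^{v+J})\mid\Theta]=\varphi(\Theta^{v+J}),\qquad
\EE[u(U^{v+J})^2\mid\Theta]\leq c\,\varepsilon^{-q}\big(1+|\Theta^{v+J}|^{2q}\big).
$$
The noise in $U^{v+J}$ is independent of $\sigma(\Theta)\vee\Ga\vee\Da_v$. So $\alpha_v$ and $\widehat\alpha_v$ are the integrals of $u$ under the two laws compared by $D_v$. By (\ref{hell}),
$$
(\alpha_v-\widehat\alpha_v)^2\leq c\,\varepsilon^{-q}\Big(1+H^{2q}+\EE\big[|\Theta^{v+J}|^{2q}\mid\Ga\vee\Da_v\big]\Big)D_v .
$$
This gives (\ref{est2}) directly, and (\ref{est1}) by the Cauchy--Schwarz inequality.
\end{proof}

\section{Some classes of local semigroups}\label{sec-classes}

\subsection{Free block semigroups}

For a cube $K\subset\Lambda$, the \emph{free block model} is the Markov chain on $E^K$ with transitions
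$$
M_n(x,dz)=\prod_{v\in K\setminus\partial K}p_n^v(x,z^v)\;\psi^{\otimes K}(dz),
$$
observed as in (\ref{obs}). Its boundary sites are redrawn from $\psi$ at each step. By $(\Aa)$, for every $x\in E^\Lambda$ the marginal $P_n^K(x,\cdot)$ of $P_n(x,\cdot)$ on $E^K$ satisfies
\begin{equation}\label{sandwich}
e^{-a|\partial K|}M_n(x^K,\cdot)\leq P_n^K(x,\cdot)\leq e^{a|\partial K|}M_n(x^K,\cdot).
\end{equation}
For $1\leq s\leq t$ define the backward functions and the partition function
$$
\beta_t=g_t^K,\qquad\beta_n=g_n^K\,M_{n+1}(\beta_{n+1})\quad(s\leq n<t),\qquad Z_{s,t}^K(\eta)=\eta(\beta_s).
$$
In the filtering model, $Z^K_{s,t}(\eta)$ is the density of $(Y_s^K,\dots,Y_t^K)$ in the free block model whose state at time $s$ has law $\eta$.

\begin{lem}\label{lem-tel}
Let $K$ be a block. Conditionally on the potentials and on the particles drawn before time $s$,
$$
\sum_{n=s}^t\log z_n^K=\log Z_{s,t}^K(\eta_s^K)+\theta+R,
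$$
where $|\theta|\leq a(t-s)|\partial K|$, $\EE e^R=1$, and
$$
-\sum_{n=s}^t\log\big(1+e^{2a|K|+\omega_n^K}/N\big)\leq\EE R\leq0 .
$$
In addition, $|\log Z^K_{s,t}(\eta_s^K)-\log Z^K_{s,t}(\psi^{\otimes K})|\leq a|K|$.
\end{lem}
\begin{proof}
For $n<t$, (\ref{bpf}) and (\ref{sandwich}) give
$$
\eta_{n+1}^K(\beta_{n+1})=e^{\theta_n}\,\Psi_{g_n^K}(\eta_n^{K,N})\big(M_{n+1}(\beta_{n+1})\big)=e^{\theta_n}\,\eta_n^{K,N}(\beta_n)/z_n^K
$$
with $|\theta_n|\leq a|\partial K|$. Also $z_t^K=\eta_t^{K,N}(\beta_t)$. Summing logarithms gives the identity, with
$$
\theta=\sum_{n=s}^{t-1}\theta_n,\qquad R=\sum_{n=s}^t\log\big(\eta_n^{K,N}(\beta_n)/\eta_n^K(\beta_n)\big).
$$
The functions $\beta_n$ do not depend on the particles, so each ratio has mean one given the earlier particles. Hence $\EE e^R=1$. By $(\Aa)$ we have $\osc(\log\beta_n)\leq2a|K|+\omega_n^K$, and Lemma~\ref{lem-samp} bounds $\EE R$. Finally, the density of $\eta_s^K$ with respect to $\psi^{\otimes K}$ lies between $e^{-a|K|}$ and $e^{a|K|}$.
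\end{proof}

\subsection{Detectable models}

Here we consider the homogeneous model on $\ZZ^d$, with time shifted so that the present is $0$. A function is \emph{local} if it is measurable and depends on finitely many coordinates.

\begin{defi}\label{def-det}
The model is detectable if the following holds for every $\gamma,\delta>0$ and every bounded local function $F$ of the signal at times $\leq0$. There are an integer $m$ and a bounded local function $u$ of the observations such that $F$ and $u$ involve only times in $(-m,0]$, and
$$
\sup_x\big|\EE\big[F(X)-u(Y)\mid X_{-m}=x\big]\big|\leq\delta .
$$
\end{defi}
By the Markov property, the bound remains true when $m$ is increased.

\begin{lem}\label{lem-det}
Under $(\Aa)$, a homogeneous model is detectable if $h$ is injective. It is also detectable, for any $h$, if the signal is ergodic, in the sense that $P^n(F)$ converges uniformly to a constant for every bounded local $F$.
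\end{lem}
\begin{proof}
In the ergodic case take for $u$ a constant, and take $m$ large.

Now let $h$ be injective, and let $F$ depend on a finite set $S$ of space-time points with times in $(-m,0]$. Given $X_{-m}$, the law of $X_S$ is at most $e^{a|S|}\psi^{\otimes S}$. Since $h$ is an injective Borel map, it generates the Borel $\sigma$-field of $E$. So $F$ is a limit in $L^1(\psi^{\otimes S})$ of real trigonometric polynomials in the values of $h$ on $S$. Each of these equals $\EE[u(Y)\mid X]$ for a bounded local $u$, because
$$
\EE\big[\exp\big(i\lambda\cdot Y_n^v/\gamma+|\lambda|^2/(2\gamma)\big)\mid X\big]=\exp\big(i\lambda\cdot h(X_n^v)\big)
$$
and the observations are independent given $X$.
\end{proof}

\section{Stability and comparison theorems}\label{sec-stab}

\subsection{Entropy estimates for the particle system}\label{sec-ent}

In this subsection the algorithm may be misspecified. It is run with coefficients $(p,h)$ satisfying $(\Aa)$ and $|h|\leq H$. The data are generated by coefficients $(\bar p,\bar h)$ of the same form and range, on which no pointwise bound is imposed. We assume that
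$$
\chi:=\sup_{n,v}\EE\Big[\log\frac{\bar p_n^v}{p_n^v}(X_{n-1},X_n^v)+\frac\gamma2\,|\bar h_n^v-h_n^v|^2(X_n^v)\Big]<\infty .
$$
The well-specified model has $\chi=0$.

Fix a space-time box $I\times K$. For $n\in I$, let $\Oa_n$ be the $\sigma$-field generated by the signal and the observations outside the box at times $\leq n$, together with all the observations at times $<n$. Let $\ell_n$ be the logarithm of the conditional density of $Y_n^K$ given $\Oa_n$, evaluated at $Y_n^K$.

The particles up to time $n$ are functions of $Y_1,\dots,Y_{n-1}$ and of independent randomness. Adding them to $\Oa_n$ therefore does not change this density. When $K$ is a block, $z_n^K$ is the density of $Y_n^K$ predicted by the particles. Thus
$$
e_n:=\EE\big(\ell_n-\log z_n^K\big)\geq0
$$
is the mean relative entropy of $\Law(Y_n^K\mid\Oa_n)$ with respect to the particle prediction.

\begin{prop}\label{prop-def}
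There is a constant $c=c(d,r)$ such that, for any cube $K\subset\Lambda$ of any side $L\geq r$, and with $t=s+T-1$,
\begin{equation}\label{def1}
\sum_{n\in I}\EE\ell_n-\EE\log Z_{s,t}^K(\psi^{\otimes K})\leq T|K|\Big(\chi+c(a+\chi)\Big(\frac1L+\frac1T\Big)\Big).
\end{equation}
If $K$ is a block, then $\sum_{n\in I}e_n\leq c\,T|K|\,\overline\Delta$, where
\begin{equation}\label{def2}
\overline\Delta=\chi+(a+\chi)\Big(\frac1b+\frac1T\Big)+\max_{n\in I}\,b^{-d}\,\EE\log\big(1+e^{2ab^d+\omega_n^K}/N\big).
\end{equation}
\end{prop}

In the well-specified model, (\ref{omega}) shows that $\overline\Delta\leq c\Delta$, with $\Delta$ as in (\ref{ms1}).

In the next theorem $\pi_n$ is the optimal filter of the true model. The functions $\bar f_{n,v}$ and the risk $\Ea$ are defined by (\ref{poly}) with $\bar h$ in place of $h$.

\begin{theo}\label{th-mis}
Let $\kappa=1+H^{2q}+\sup_{n,v}\EE|\bar h_n^v(X_n^v)|^{2q}$ be finite. There is a constant $c=c(d,r,\varphi)$ such that
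$$
\av{\EE\big|\widetilde f_{n,v}-\pi_n(\bar f_{n,v})\big|}\leq\big(\Ea(\gamma-\varepsilon)-\Ea(\gamma)\big)^{1/2}+c\,\big(\kappa\,\varepsilon^{-q}\,\overline\Delta\big)^{1/2}.
$$
\end{theo}

\subsection{The influence of the boundary}

From now on the model is well specified, unless stated otherwise. Consider a box $\mathbb B=\{s,\dots,s+L-1\}\times B$, where $B\subset\Lambda$ is a cube of side $L\geq2(j\vee r)$. Let $\av{\,\cdot\,}_{\mathbb B}$ and $\Ea_{\mathbb B}$ be the corresponding average and risk. With the $\sigma$-fields $\Oa_n$ of this box, set
$$
f^\star_{n,v}=\EE\big[f_{n,v}(X_n)\mid\Oa_n\vee\sigma(Y_n^B)\big].
$$
This is the estimate of an observer who also knows the signal outside the box. The next theorem shows that this knowledge is of little use unless the risk drops abruptly at $\gamma$.

\begin{theo}\label{th-bdry}
Let $f_{n,v}$ be as in (\ref{poly}). There are bounded functions $\widehat f_{n,v}$ of the observations in $\{s,\dots,n\}\times B$, determined by $\varphi$, $\gamma$, $\varepsilon$ and the coefficients in $\mathbb B$, such that
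$$
\av{\EE\big(f^\star_{n,v}-\widehat f_{n,v}\big)^2}_{\mathbb B}\leq\Ea_{\mathbb B}(\gamma-\varepsilon)-\Ea_{\mathbb B}(\gamma+\varepsilon)+c\,\varepsilon^{-q}/L .
$$
\end{theo}

\subsection{A comparison theorem for homogeneous models}

Let $f$ be a bounded measurable function on $E^J$. A \emph{window} is a set $W=\{-l,\dots,0\}\times B$, where $B\supset J$ is a cube. Let $W^+$ be the product of $\{-l-1,\dots,0\}$ and the $2r$-neighbourhood of $B$.

Condition on the signal outside $W$ and on all the observations, at times $\leq0$. The signal in $W$ then has a density proportional to the product of the factors $p$ and $g$ that involve it. Let $f^\star$ be the mean of $f(X_0^J)$ under this density. It is a fixed function of the signal on $W^+\setminus W$ and of the observations on $W$. A subscript $(n,v)$ denotes the translate of a function by $(n,v)$.

\begin{theo}\label{th-comp}
Consider a homogeneous detectable model satisfying $(\Aa)$, and fix $\gamma>0$. For every window $W$ and every bounded measurable function $\widehat f$ of the observations in $W$,
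$$
\Err_f(\gamma)\leq2\av{\EE\big|f^\star_{n,v}-\widehat f_{n,v}\big|}+o(1).
$$
On the right, the terms for which $(n,v)+W^+$ is not contained in $I\times K$ are set to zero.
\end{theo}

The right-hand side involves only boundary values that are typical for the true signal. No bound over all boundary values is needed, and no rate of decay.

\section{Some illustrations}\label{sec-ill}

\subsection{Forgetting and steady state errors}

\begin{cor}
Under the assumptions of Theorem~\ref{th-main}, with observations generated from $\mu$,
$$
\lim_{T\to\infty}\ \sup_{\Lambda,\mu,\nu,s}\ \int_0^{\gamma_1}\av{\EE\big|\Phi_{0,n}(\nu)(f_v)-\Phi_{0,n}(\mu)(f_v)\big|}\,d\gamma=0 .
$$
The supremum is over all cubes $\Lambda$ of side at least $j$ and all initial laws, and the average is over $I\times\Lambda$.
\end{cor}
\begin{proof}
Take $\Lambda$ as the only block, start from $\pi_0^N=\nu$, and let $N\to\infty$. The particle filter converges to $\Phi_{0,n}(\nu)$, so Theorem~\ref{th-main} covers all large cubes. For cubes of bounded size, $(\Aa)$ gives exponential forgetting in total variation, uniformly in the observations \cite{DG}.
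\end{proof}

In the steady state the time average can be dropped.

\begin{cor}
Under the assumptions of Theorem~\ref{th-main}, let $\Lambda$ be finite. The limit
$$
\Err_f^\infty(\gamma)=\lim_{n\to\infty}\,b^{-d}\sum_{v:\,v+J\subset K}\EE\big|\pi_n^N(f_v)-\pi_n(f_v)\big|
$$
exists. As $b\to\infty$ and $b^{-d}\log N\to\infty$, we have $\int_0^{\gamma_1}\Err^\infty_f(\gamma)\,d\gamma\to0$ uniformly in $\Lambda$ and $K$.
\end{cor}
\begin{proof}
The time homogeneous Markov chain $(X_n,\xi_n^1,\dots,\xi_n^N)$ has a transition density bounded below by $e^{-a(N+1)|\Lambda|}$. So its law converges in total variation. By the forgetting property just quoted, $\pi_n(f_v)$ is uniformly approximated by fixed functions of finitely many recent observations. Hence the limit exists. Now let $s\to\infty$ in Theorem~\ref{th-main}(i).
\end{proof}

\subsection{Unbounded coefficients}

Given $(\bar p,\bar h)$ and parameters $a\geq1$, $H>0$, define the truncated coefficients
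$$
p=e^{-a}+(1-e^{-a})\Big(\bar p\wedge e^{a-1}+1-\psi(\bar p\wedge e^{a-1})\Big),\qquad h=\big(1\wedge H/|\bar h|\big)\,\bar h ,
$$
where $\psi$ acts on the second variable. They satisfy $(\Aa)$ and $|h|\leq H$.

\begin{cor}\label{cor-unb}
Consider a family of models of range $r$ on subsets of $\ZZ^d$. Suppose that the variables $\log^+\bar p_n^v(X_{n-1},X_n^v)$ and $|\bar h_n^v(X_n^v)|^{2q+2}$ are uniformly integrable over $n$, $v$ and the family. For all $\delta,\gamma_1>0$ there are $\varepsilon\leq\delta$ and $H,a,b,T,N$ such that the algorithm run with the truncated coefficients satisfies
$$
\int_\varepsilon^{\gamma_1}\av{\EE\big|\widetilde f_{n,v}-\pi_n(\bar f_{n,v})\big|}\,d\gamma\leq\delta
$$
for all $K$ and $s$, and every model of the family whose domain is a union of blocks.
\end{cor}
\begin{proof}
We apply Theorem~\ref{th-mis}. The risk $\Ea$ is monotone and uniformly bounded, so the integral of the first term is $O(\sqrt\varepsilon)$. Fix a small $\varepsilon$. We have
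$$
H^{2q}|\bar h-h|^2\leq|\bar h|^{2q+2}1_{|\bar h|>H},\qquad\log(\bar p/p)\leq(\log\bar p-a+1)^+-\log(1-e^{-a}).
$$
So $\kappa\chi$ is as small as we like if we choose first $H$ and then $a$ large. The last term of (\ref{def2}) is at most
$$
b^{-d}\log2+\max_n\EE\big(2a+b^{-d}\omega_n^K-b^{-d}\log N\big)^+ .
$$
By the first inequality in (\ref{omega}), $b^{-d}\omega_n^K$ is bounded in $L^2$. Hence $\overline\Delta-\chi\to0$ in the regime (\ref{regime}).
\end{proof}

For example, let $E=\RR$ and $X_n^v=F_n^v(X_{n-1})+\vartheta_n^v$, with independent standard Gaussian $\vartheta_n^v$ and measurable drifts of range $r$. Let $\bar h(x)=x$, and let $\psi$ be the standard Gaussian law. Then $\log\bar p\leq F^2+\vartheta^2/2$. So Corollary~\ref{cor-unb} applies to the posterior means as soon as the fifth moments of $F_n^v(X_{n-1})$ are bounded. No contraction or smoothness of the drift is needed.

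\subsection{Partial observations}

The proof of Theorem~\ref{th-main} uses injectivity only in two ways: the model is detectable, and $f$ is a function of $(h(x^w))_{w\in J}$. The theorem therefore holds for all such $f$ in every detectable model. Other functions are covered by a qualitative condition.

\begin{cor}
Consider a homogeneous detectable model on $\ZZ^d$ satisfying $(\Aa)$. Fix $\gamma>0$ and a law of the signal that is invariant under space and time shifts, extended to negative times. Let $f$ be bounded and measurable on $E^J$. Suppose that, along some sequence of windows $W$,
\begin{equation}\label{cmix}
f^\star\longrightarrow\EE\big[f(X_0^J)\mid Y_n,\ n\leq0\big]\quad\mbox{in }L^1 .
\end{equation}
Then $\Err_f(\gamma)\to0$ in the regime (\ref{regime}). When $d=1$, condition (\ref{cmix}) follows from filter stability, that is, from
$$
\EE\big[f(X_0^J)\mid X_{-l-1},Y_{-l},\dots,Y_0\big]\longrightarrow\EE\big[f(X_0^J)\mid Y_n,\ n\leq0\big]\quad\mbox{in $L^1$ as }l\to\infty .
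$$
\end{cor}
\begin{proof}
Enlarging $W$ can only decrease the $L^1$ distance in (\ref{cmix}), so we may let the windows increase to the half-space. Apply Theorem~\ref{th-comp} with $\widehat f=\EE[f(X_0^J)\mid Y_W]$, and use martingale convergence.

Let $d=1$, and fix $l$ and $X_{-l-1}$. Cut the strip $\{-l,\dots,0\}\times\ZZ$ into columns of width $2r$. The posterior weight is a product of single column potentials and of factors coupling adjacent columns. These factors are bounded above and below by constants depending only on $(a,l,r)$. By Birkhoff's contraction theorem \cite{Bi}, the dependence of $f^\star$ on the lateral boundary values vanishes uniformly as $B\uparrow\ZZ$. So $f^\star$ tends to $\EE[f(X_0^J)\mid X_{-l-1},Y_{-l},\dots,Y_0]$. Now let $l\to\infty$.
\end{proof}

\subsection{Comparisons with the literature}\label{sec-compare}

The contraction theorems of \cite{DG,DHJ} control global norms and give exponential rates. They cannot be dimension-free in a lattice model, since even for independent sites the time needed to forget in total variation grows with $|\Lambda|$. The results above control local functions and are uniform in $\Lambda$.

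For small $a$, the bound of \cite{RvH} is stronger than ours in several respects. It holds at each time and each site, its bias decays exponentially with the distance to the boundary of the block, and it needs no informative observations. Our theorems hold for every $a$, and they have the following limitations.
\begin{enumerate}
\item The errors are averaged over a block and, except in the steady state, over a time window.
\item Theorem~\ref{th-main} comes with no rate. The rates in Theorem~\ref{th-ms} concern the modified output (\ref{readout}).
\item Closeness to the optimal filter is not asserted at noise levels where its risk drops abruptly. We do not know whether such levels occur in the setting of Theorem~\ref{th-main}. The risk bound (\ref{ms1}) holds there too.
\item As in \cite{RvH}, the number of particles is exponential in the volume of one block.
\end{enumerate}

\section{Proofs of the stability theorems}\label{sec-proofs}

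\subsection{Proof of Theorem~\ref{th-free}}

In $\mu Q_{0,T}(1)$, replace $\mu P_1$ by $\psi^{\otimes\Lambda}$, and each later $P_n$ by the product of the free block transitions. By $(\Aa)$,
$$
\Big|\log\mu Q_{0,T}(1)-\sum_K\log Z_{1,T}^K(\psi^{\otimes K})\Big|\leq a|\Lambda|+aT\sum_K|\partial K| .
$$
Apply Lemma~\ref{lem-tel} to each block. Since $\EE R^+\leq\EE e^R=1$, we have
$$
\EE|R|=2\EE R^+-\EE R\leq2+Te^{(2a+\omega)b^d}/N .
$$
Sum over the blocks and use $\sum_K|\partial K|\leq2dr|\Lambda|/b$. \qed

\subsection{Proof of Proposition~\ref{prop-def}}

Let $\PP$ be the true law of the signal and the observations up to time $t$. Define a second law $\widehat\PP$ by two changes of the local rules.
\begin{itemize}
\item In $I\times K$, use the free block model with coefficients $(p,h)$ and law $\psi^{\otimes K}$ at time $s$.
\item At times in $I$, draw from $\psi$ the sites of $\Lambda\setminus K$ that are within distance $r$ of $K$.
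\end{itemize}
Only finitely many rules are changed, and $\Ent(\PP\mid\widehat\PP)$ is the sum of their mean relative entropies. A space-time point at which $(\bar p,\bar h)$ is replaced by $(p,h)$ contributes at most $\chi$. A point whose state is drawn from $\psi$ contributes at most $\chi+a$, because $\log\bar p\leq\log(\bar p/p)+a$. There are at most $|K|+cTL^{d-1}$ points of the second kind. So $\Ent(\PP\mid\widehat\PP)$ is bounded by the right-hand side of (\ref{def1}).

Under $\widehat\PP$ the variables in the box are independent of all the others. The conditional density of $Y_n^K$ given $\Oa_n$ is therefore $Z^K_{s,n}(\psi^{\otimes K})/Z^K_{s,n-1}(\psi^{\otimes K})$, with $Z^K_{s,s-1}=1$. Apply the chain rule along
$$
\Oa_s\subset\Oa_s\vee\sigma(Y_s^K)\subset\Oa_{s+1}\subset\dots\subset\Oa_t\vee\sigma(Y_t^K),
$$
and keep only the steps that reveal some $Y_n^K$. All the terms are nonnegative, so
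\begin{equation}\label{chain}
\sum_{n\in I}\EE\Big[\ell_n-\log\frac{Z^K_{s,n}(\psi^{\otimes K})}{Z^K_{s,n-1}(\psi^{\otimes K})}\Big]\leq\Ent(\PP\mid\widehat\PP).
\end{equation}
The logarithms of the partition functions grow at most linearly in the observations, so they are integrable and the sum telescopes. This proves (\ref{def1}). For a block, Lemma~\ref{lem-tel} gives
$$
\EE\log Z^K_{s,t}(\psi^{\otimes K})-\sum_{n\in I}\EE\log z_n^K\leq a|K|+aT|\partial K|+\sum_{n\in I}\EE\log\big(1+e^{2a|K|+\omega_n^K}/N\big).
$$
Adding this to (\ref{def1}) bounds $\sum_ne_n$. \qed

\subsection{Proofs of Theorems~\ref{th-mis} and~\ref{th-ms}}

Fix $n\in I$. We apply Lemma~\ref{lem-est} with $\Theta^v=\bar h_n^v(X_n^v)$ and $Y=Y_n^K$. The $\sigma$-field $\Ga$ is generated by $Y_1,\dots,Y_{n-1}$, by $Y_n^{\Lambda\setminus K}$, and by the particles up to time $n$. The prior $\nu$ is the image of $\eta_n^{K,N}$ under $(h_n^v)_{v\in K}$. Then $\widehat\alpha_v=\widetilde f_{n,v}$. Since $\Ga$ is contained in the $\sigma$-field generated by $\Oa_n$ and the particles, convexity gives $D\leq e_n$.

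The data in $\Ga\vee\Da_v$ are obtained from $Y_1,\dots,Y_n$ and independent randomness. Conversely, by adding noise to these data one can produce observations at level $\gamma-\varepsilon$ at every site and every time up to $n$. The second fact bounds the risk of $\alpha_v$, and the first gives orthogonality. Hence
\begin{equation}\label{between}
\av{\EE\big(\bar f_{n,v}(X_n)-\alpha_v\big)^2}\leq\Ea(\gamma-\varepsilon),\qquad
\av{\EE\big(\pi_n(\bar f_{n,v})-\alpha_v\big)^2}\leq\Ea(\gamma-\varepsilon)-\Ea(\gamma).
\end{equation}
At least $2^{-d}|K|$ sites enter the average. By (\ref{est1}), Jensen's inequality and Proposition~\ref{prop-def},
$$
\av{\EE|\alpha_v-\widetilde f_{n,v}|}^2\leq c\,\kappa\,\varepsilon^{-q}\,\frac1{T|K|}\sum_{n\in I}e_n\leq c\,\kappa\,\varepsilon^{-q}\,\overline\Delta .
$$
With (\ref{between}), this proves Theorem~\ref{th-mis}.

In the well-specified model we use (\ref{est2}) instead. Since $\widetilde f_{n,v}$ is measurable with respect to $\Ga\vee\Da_v$,
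$$
\EE\big(f_{n,v}(X_n)-\widetilde f_{n,v}\big)^2=\EE\big(f_{n,v}(X_n)-\alpha_v\big)^2+\EE\big(\alpha_v-\widetilde f_{n,v}\big)^2 .
$$
Averaging gives (\ref{ms1}). By orthogonality, the left-hand side of (\ref{ms1}) equals $\Ea(\gamma)$ plus the integrand in (\ref{ms2}). Finally,
$\int_\varepsilon^{\gamma_1}(\Ea(\gamma-\varepsilon)-\Ea(\gamma))\,d\gamma\leq\varepsilon\sup\Ea\leq c\,\varepsilon$, which yields (\ref{ms2}). \qed

\subsection{Proof of Theorem~\ref{th-bdry}}

For each time $n$ of the box, apply Lemma~\ref{lem-est} to the cube $B$ with $\Ga=\Oa_n$. Take for $\nu$ the conditional law of $(h_n^v(X_n^v))_{v\in B}$ given $Y_s^B,\dots,Y_{n-1}^B$ in the free block model started from $\psi^{\otimes B}$. Then $D$ is the $n$-th term of (\ref{chain}), and the sum of these terms is at most $cL^d$.

Let $\widehat f_{n,v}$ be the mean of $\widehat\alpha_v$ over the auxiliary noise $\Xi$. It has the required form. Let $\widehat\Ea(\gamma)$ and $\Ea^\star(\gamma)$ be the risks of $\widehat f_{n,v}$ and $f^\star_{n,v}$, averaged over the box. Comparing the information they use, we have
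$$
\Ea^\star(\gamma)\leq\Ea_{\mathbb B}(\gamma)\leq\widehat\Ea(\gamma).
$$
From $\Oa_n\vee\Da_v$ one can produce the data used by $f^\star_{n,v}$ at level $\gamma-\varepsilon$. So the averaged risk of $\alpha_v$ is at most $\Ea^\star(\gamma-\varepsilon)$. By Jensen's inequality, orthogonality and (\ref{est2}),
$$
\widehat\Ea(\gamma)\leq\Ea^\star(\gamma-\varepsilon)+c\,\varepsilon^{-q}/L .
$$
The constant does not depend on $\gamma$. We use this inequality at $\gamma$ and at $\gamma+\varepsilon$, and obtain
$$
\widehat\Ea(\gamma)\leq\Ea_{\mathbb B}(\gamma-\varepsilon)+c\,\varepsilon^{-q}/L,\qquad
\Ea^\star(\gamma)\geq\Ea_{\mathbb B}(\gamma+\varepsilon)-c\,\varepsilon^{-q}/L .
$$
By orthogonality, the quantity to be bounded is $\widehat\Ea(\gamma)-\Ea^\star(\gamma)$. \qed

\subsection{Proof of Theorem~\ref{th-comp}}

Put $F=|f^\star-\widehat f|$. This is a bounded local function of the signal and the observations. Fix $\delta>0$, and apply Definition~\ref{def-det} to $\EE[F\mid X]$. We get $m>l+1$ and a bounded local function $u$ of the observations at times in $(-m,0]$ such that
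\begin{equation}\label{det-use}
\sup_x\big|\EE\big[F(X,Y)-u(Y)\mid X_{-m}=x\big]\big|\leq\delta .
\end{equation}
Choose $r_0$ such that $W^+$ and the sites on which $u$ depends lie within distance $r_0$ of the origin, and put $r_1=r_0+(m+2)r$. Call $v\in K$ \emph{deep} if its distance to $\ZZ^d\setminus K$ exceeds $r_1$. We only consider deep sites, and times $n\in I$ with $n_0:=n-m\geq s$. The other pairs form a proportion $o(1)$ of the average.

Since $\pi_n(f_v)=\EE[f^\star_{n,v}\mid Y_1,\dots,Y_n]$, we have $\EE|\pi_n(f_v)-\widehat f_{n,v}|\leq\EE F_{n,v}$. As $\delta$ is arbitrary, it suffices to prove that
\begin{equation}\label{goal}
\av{\EE\big|\pi_n^N(f_v)-\widehat f_{n,v}\big|}\leq\av{\EE F_{n,v}}+2\delta+o(1).
\end{equation}

\emph{Step 1: a path measure for the algorithm.} Run the last steps of the algorithm without sampling. That is, for every block $K'$ put $\bar\eta_{n_0}^{K'}=\eta_{n_0}^{K'}$. For $i\geq n_0$ put $\bar\pi_i=\bigotimes_{K'}\Psi_{g_i^{K'}}(\bar\eta_i^{K'})$, and let $\bar\eta_{i+1}^{K'}$ be the marginal of $\bar\pi_iP_{i+1}$ on $E^{K'}$. By Lemma~\ref{lem-fin},
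\begin{equation}\label{step1}
\EE\big|\pi_n^N(f_v)-\bar\pi_n(f_v)\big|=o(1).
\end{equation}
Each $\bar\pi_i$ is a product over blocks. So the marginal of $\bar\pi_n$ on $E^K$ is the time $n$ marginal of the probability measure
$$
\Gamma(dx_{n_0},\dots,dx_n)\propto\eta_{n_0}^K(dx_{n_0})\prod_{i=n_0+1}^nA_i(x_{i-1},x_i)\,M_i(x_{i-1},dx_i)\prod_{i=n_0}^ng_i^K(x_i),
$$
where
$$
A_i(x,z)=\int\prod_{w\in\partial K}p_i^w\big((x,x'),z^w\big)\,\bar\pi_{i-1}^{\Lambda\setminus K}(dx')\in\big[e^{-a|\partial K|},e^{a|\partial K|}\big].
$$
The factors $A_i$ involve only sites within distance $2r$ of $\ZZ^d\setminus K$, and $\eta^K_{n_0}$ involves only time $n_0$. Hence, for deep $v$, the conditional density of $\Gamma$ on $(n,v)+W$ given the other coordinates is the one that defines $f^\star$. It follows that $\bar\pi_n(f_v)=\Gamma(f^\star_{n,v}(\cdot,Y))$. Let $X'$ be a path drawn from $\Gamma$. Then
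\begin{equation}\label{step2}
\EE\big|\bar\pi_n(f_v)-\widehat f_{n,v}\big|\leq\EE F_{n,v}(X',Y).
\end{equation}

\emph{Step 2: the pair $(X',Y)$ has small entropy.} Let $\Fa$ be generated by the observations and the particles before time $n_0$. The law $\eta_{n_0}^K$ is $\Fa$-measurable. Write $\mathbf Y=(Y_{n_0}^K,\dots,Y_n^K)$. Let $\PP_n'$ be the conditional law of $(X',\mathbf Y)$ given $\Fa$. Let $\PP_n^0$ be the law of the states and observations of the free block model started from $\eta_{n_0}^K$ at time $n_0$.

Under $\PP_n^0$, the conditional law $\Gamma^0$ of the path given $\mathbf Y$ is obtained from $\Gamma$ by setting $A_i=1$. Thus $\Gamma\leq e^{2am|\partial K|}\,\Gamma^0$. This bound survives averaging over the observations outside $K$. By the chain rule,
$$
\EE\,\Ent(\PP_n'\mid\PP_n^0)\leq2am|\partial K|+\sum_{i=n_0}^n\EE\ell_i'-\EE\log Z_{n_0,n}^K(\eta_{n_0}^K),
$$
where $\ell_i'$ is the log-density of $Y_i^K$ given $\Fa$ and $Y_{n_0}^K,\dots,Y_{i-1}^K$. These data are measurable with respect to $\Oa_i$ and the particles up to time $i$. Conditioning on more increases the mean log-density, so $\EE\ell_i'\leq\EE\ell_i$. By Lemma~\ref{lem-tel},
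$$
\sum_{i=n_0}^n\EE\log z_i^K\leq\EE\log Z_{n_0,n}^K(\eta_{n_0}^K)+am|\partial K| .
$$
Therefore $\EE\,\Ent(\PP_n'\mid\PP_n^0)\leq3am|\partial K|+\sum_{i=n_0}^ne_i$. The $e_i$ are nonnegative, so Proposition~\ref{prop-def} gives
\begin{equation}\label{step3}
\frac1{T|K|}\sum_n\EE\,\Ent(\PP_n'\mid\PP_n^0)\leq\frac{6amdr}b+c\,(m+1)\,\Delta=o(1).
\end{equation}

\emph{Step 3: concentration.} Consider the function of a path and its observations
$$
\Sigma_n(x,y)=\sum_{v\ \mathrm{deep}}\big(F_{n,v}(x,y)-u_{n,v}(y)\big).
$$
Work under $\PP_n^0$, given the state at time $n_0$. The model can be built from independent variables attached to the space-time points. The term indexed by $v$ uses only those within distance $r_1$ of $v$, and only the homogeneous rule $p$. By (\ref{det-use}) its mean is at most $\delta$.

Split the deep sites into classes modulo $2r_1+1$. Within a class the terms are bounded and independent. H\"older's inequality over the classes and Hoeffding's lemma give
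$$
\log\PP_n^0\big(e^{\tau\Sigma_n}\big)\leq|K|\,(\tau\delta+C\tau^2)\qquad\mbox{for all }\tau>0,
$$
where $C$ depends only on $d$, $r_1$ and the bounds on $F$ and $u$. Hence
$$
\EE\,\Sigma_n(X',Y)\leq|K|\,(\delta+C\tau)+\tau^{-1}\,\EE\,\Ent(\PP_n'\mid\PP_n^0).
$$
Average over $n$, use (\ref{step3}), and let $\tau$ tend to zero slowly. This yields
$$
\av{\EE F_{n,v}(X',Y)}\leq\av{\EE u_{n,v}(Y)}+\delta+o(1).
$$
Here $Y$ is the true observation process. Applying (\ref{det-use}) to the true signal gives $\EE u_{n,v}(Y)\leq\EE F_{n,v}(X,Y)+\delta$. Together with (\ref{step1}) and (\ref{step2}), this proves (\ref{goal}). \qed

\subsection{Proof of Theorem~\ref{th-main}}

The model is detectable by Lemma~\ref{lem-det}. First let $f$ be a polynomial in $(h(x^w))_{w\in J}$. We claim that, for fixed $\gamma$ and $0<\varepsilon<\gamma\wedge1$,
\begin{equation}\label{key}
\Err_f(\gamma)\leq2\big(\Ea(\gamma-\varepsilon)-\Ea(\gamma+\varepsilon)\big)^{1/2}+o(1).
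\end{equation}
Fix $L$. A pair $(n,v)$ can occupy finitely many positions in a box $\mathbb B$ of side $L$ with $v+J\subset B$. By homogeneity, each position determines a window $W$ and, through Theorem~\ref{th-bdry}, a function $\widehat f$ of the observations in $W$. Apply Theorem~\ref{th-comp} to each position and average the resulting inequalities.

Now group the terms according to the box $\mathbb B$ determined by $(n,v)$ and its position. Up to $o(1)$, the right-hand side is twice the mean of $\langle\EE|f^\star_{n,v}-\widehat f_{n,v}|\rangle_{\mathbb B}$ over the boxes $\mathbb B\subset I\times K$. The mean of $\Ea_{\mathbb B}$ over these boxes is $\Ea+o(1)$. By Theorem~\ref{th-bdry} and Jensen's inequality,
$$
\Err_f(\gamma)\leq2\big(\Ea(\gamma-\varepsilon)-\Ea(\gamma+\varepsilon)+c\,\varepsilon^{-q}/L\big)^{1/2}+o(1).
$$
Since $L$ is arbitrary, (\ref{key}) follows.

To prove (i) for such $f$, take any sequence of domains, blocks, time windows and initial laws satisfying (\ref{regime}). Each risk function $\Ea$ is nonincreasing and bounded by $\|f\|_\infty^2$. So
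$$
\int_\varepsilon^{\gamma_1}\big(\Ea(\gamma-\varepsilon)-\Ea(\gamma+\varepsilon)\big)\,d\gamma\leq2\varepsilon\|f\|_\infty^2 .
$$
By (\ref{key}), dominated convergence and the Cauchy--Schwarz inequality, the upper limit of $\int_0^{\gamma_1}\Err_f\,d\gamma$ along the sequence is $O(\sqrt\varepsilon)$. Let $\varepsilon\to0$.

In the setting of (ii), the risk of the optimal filter at $(n,v)$ does not depend on $v$. By stationarity it decreases in $n$ to a limit $\Ea_\infty(\gamma)$. So $\Ea(\gamma)\to\Ea_\infty(\gamma)$ as $T\to\infty$, uniformly in $s$. By (\ref{key}), $\Err_f(\gamma)\to0$ at every continuity point of the monotone function $\Ea_\infty$. We discard the discontinuities associated with all monomials and all $J$, which form a countable set. As $\Err_f$ is a seminorm in $f$, this proves (ii) for all polynomials.

It remains to pass to a bounded measurable $f$. Since $h$ is injective and bounded, $f$ is a limit in $L^1(\psi^{\otimes J})$ of polynomials in $(h(x^w))_{w\in J}$. It is therefore enough to show, for every bounded $f$, that
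\begin{equation}\label{approx}
\Err_f(\gamma)\leq c\,\psi^{\otimes J}(|f|)+o(1),\qquad\mbox{uniformly in }\gamma\leq\gamma_1 .
\end{equation}
By $(\Aa)$, $\EE\,\pi_n(|f_v|)\leq e^{a|J|}\psi^{\otimes J}(|f|)$. The law $\eta_n^K$ is a mixture of product measures whose one-site densities are at most $e^a$. So $\Psi_{g_n^K}(\eta_n^K)$ is a mixture of product measures whose density at site $w$ is at most $\exp(a+\osc(\log g_n^w))$. As in (\ref{omega}), this gives
$$
\EE\,\Psi_{g_n^K}(\eta_n^K)(|f_v|)\leq c\,\psi^{\otimes J}(|f|).
$$
By Lemma~\ref{lem-fin} with $m=0$, replacing this measure by $\pi_n^N$ costs $o(1)$. This proves (\ref{approx}) and the theorem. \qed

\appendix
\section{A finite horizon estimate}

\begin{lem}\label{lem-fin}
Let $m\geq0$ and $n_0=n-m\geq1$. Let $\bar\pi_n$ be defined as in Step 1 of the proof of Theorem~\ref{th-comp}. For every block $K$, every measurable $G$ on $E^K$ with $|G|\leq1$, and $\gamma\leq\gamma_1$,
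$$
\EE\big|\pi_n^N(G)-\bar\pi_n(G)\big|\leq e^{c_mb^d}/\sqrt N,
$$
where $c_m$ depends only on $(m,d,a,k,H,\gamma_1)$.
\end{lem}
\begin{proof}
Condition on the observations, and put $\delta_i^K=\EE\|\eta_i^K-\bar\eta_i^K\|_{\rm tv}$. Then $\delta_{n_0}^K=0$. Let $\mathcal N$ be a set of at most $3^d$ blocks, and let $G$ be a function of their coordinates with $|G|\leq1$. Let $\nu^N$, $\nu$ and $\bar\nu$ be the products over $K'\in\mathcal N$ of $\eta_i^{K',N}$, $\eta_i^{K'}$ and $\bar\eta_i^{K'}$ respectively.

The number $\nu^N(G)$ is the average of $G$ over all ways of choosing one particle for each block. Choices with a repeated particle form a proportion $O(1/N)$. Each other choice has mean $\nu(G)$ given the past. Changing one particle changes $\nu^N(G)$ by $O(1/N)$, so its conditional variance is $O(1/N)$ by the Efron--Stein inequality. Therefore
$$
\EE|\nu^N(G)-\bar\nu(G)|\leq c\,\Big(N^{-1/2}+\sum_{K'\in\mathcal N}\delta_i^{K'}\Big).
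$$
Let $g=\prod_{K'\in\mathcal N}g_i^{K'}$. Since
$$
|\Psi_g(\nu^N)(G)-\Psi_g(\bar\nu)(G)|\leq\big(|(\nu^N-\bar\nu)(gG)|+|(\nu^N-\bar\nu)(g)|\big)/\inf g,
$$
we obtain
\begin{equation}\label{rec}
\EE|\pi_i^N(G)-\bar\pi_i(G)|\leq c\,\exp\Big(\sum_{K'\in\mathcal N}\omega_i^{K'}\Big)\Big(N^{-1/2}+\sum_{K'\in\mathcal N}\delta_i^{K'}\Big).
\end{equation}
Take for $\mathcal N$ a block $K$ together with its neighbours, and take $G=e^{-ab^d}\prod_{w\in K}p_{i+1}^w(\cdot,z^w)$. Integrating over $z$ shows that $\delta_{i+1}^K$ is at most $e^{ab^d}$ times the right-hand side of (\ref{rec}).

Iterate this bound from $i=n_0$, and then use (\ref{rec}) at $i=n$ with $\mathcal N=\{K\}$. The conditional error is at most
$$
N^{-1/2}\exp\Big(c_mb^d+\sum_{(i,K')\in\mathcal S}\omega_i^{K'}\Big),
$$
where $\mathcal S$ is a set of at most $(m+1)(2m+1)^d$ pairs. Take expectations and use (\ref{omega}).
\end{proof}

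\end{document}
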